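\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scB}{\mathcal{B}}
\newcommand{\scP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\re}{\operatorname{Re}}

\title{Exotic minimal complexes for line arrangements
and their positive homogeneous presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

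\begin{document}
\maketitle

\begin{abstract}
The complement of a line arrangement has the homotopy type of the
$2$-complex of a minimal presentation of its fundamental group.
Yoshinaga asked whether every minimal presentation has this
property. We show that the answer is negative. Every real line
arrangement is contained in a real arrangement whose group has
minimal presentations of infinitely many homotopy types. They are
distinguished by units of $\bZ[\zeta_5]$.

We also show that all these homotopy types are realized by minimal
presentations with positive homogeneous relations.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\scA$ be an arrangement of lines in $\bC^2$, with complement
$M(\scA)$ and group $G=\pi_1(M(\scA))$. A presentation of $G$ is
{\em minimal} if it has $b_1(G)$ generators and $b_2(G)$ relators.
These numbers are also the Betti numbers of $M(\scA)$
\cite{ran-hom}. Minimal presentations have been constructed in
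several ways since the work of Randell \cite{ran-fun, arv, coh-suc}.
Libgober \cite{lib} and Falk \cite{fal-hom} proved that the
$2$-complexes of some of them are homotopy equivalent to $M(\scA)$.
Minimal CW models exist in every dimension \cite{dim-pap, ran-mor}.

For real arrangements, Yoshinaga \cite{yos} obtained a minimal
presentation which is {\em positive homogeneous}: each relation
equates two positive words of the same length. In
\cite[\S1]{yos} he raised the question whether every minimal
presentation of $G$ has the homotopy type of $M(\scA)$. A positive
answer would give a way to recover the homotopy type of the
complement from the abstract group. In particular, it would settle
for line arrangements Libgober's problem \cite{lib}, which asks
whether the group and the Euler characteristic determine the
homotopy type of a plane curve complement. For positive results on
that problem see Williams \cite{wil} and Cogolludo-Agust\'{\i}n and
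Elduque \cite{cog-eld}.

We answer Yoshinaga's question in the negative. Any real
arrangement can be enlarged to a real arrangement $\scA$ whose
group has infinitely many presentations such that
\begin{itemize}
\item each is minimal and positive homogeneous,
\item no two of their $2$-complexes are homotopy equivalent, and
\item none of their $2$-complexes is homotopy equivalent to
$M(\scA)$
\end{itemize}
(Theorem \ref{thm:main}). These complexes are not constructed as
complements. Whether two line arrangements with isomorphic groups
can have complements of different homotopy types is not decided
here.

For general groups, inequivalent $2$-complexes with the same group
and Euler characteristic go back to Dunwoody \cite{dun} and Metzler
\cite{met}. Lustig \cite{lus-inf} found infinite families; see
\cite{nic} for further examples. Our invariant is a determinant of
the same kind as Metzler's bias, and the use of units of group
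rings follows the ideas of \cite{lus-nie}. The new point is to
produce such a unit in an arrangement group. We arrange that certain
commutator relators have large, prescribed centralizers, and that
these centralizers together leave a cyclic quotient of order five.

The algebraic mechanism is illustrated in \S\ref{sec:ex}. In
\S\ref{sec:notation} we fix a standard presentation and introduce
three small arrangements, called blocks. The main result is stated
in \S\ref{sec:main}, where the blocks are assembled. The new
presentations are constructed in \S\ref{sec:pres} and made positive
homogeneous in \S\ref{sec:pos}. Their homotopy types are compared
in \S\ref{sec:proof}.

\section{A two-variable example}
\label{sec:ex}

Throughout the paper, $\zeta=e^{2\pi\ii/5}$ and $u(t)=t+t^{-1}-1$.
We have
\begin{equation}
\label{eq:unit}
u(t)u(t^2)\equiv 1 \pmod{t^5-1},\qquad
|u(\zeta)|=\frac{3-\sqrt5}{2}\neq 1.
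\end{equation}
Recall that the units of a Laurent polynomial ring over $\bZ$ are
the monomials with coefficient $\pm1$.

\begin{example}
Let $\Lambda=\bZ[s^{\pm1},t^{\pm1}]$ and
$T=\Lambda/(s-1)\oplus\Lambda/(s-t^5)$. For $N\geq0$ define
$\theta_N:\Lambda^2\to T$ by
$$
\theta_N(e_1)=(u(t)^N,0),\qquad \theta_N(e_2)=(-1,1).
$$
The cokernel is $\bZ[t^{\pm1}]/(t^5-1,u^N)=0$, so $\theta_N$ is
onto. Suppose that $\theta_{N'}h=\alpha\theta_N$ for automorphisms
$h$ of $\Lambda^2$ and $\alpha$ of $T$. The map $\alpha$ preserves
the two summands, each of which is a Laurent polynomial ring. Hence
at $(s,t)=(1,\zeta)$ the determinants of $h$ and $\alpha$ have
absolute value one. By (\ref{eq:unit}), $N=N'$.
\end{example}

We will find a similar module $T$ in the second homology of an
arrangement group, with $2$-cells in the role of the $e_i$.

\section{Basic notation}
\label{sec:notation}

\subsection{Setting}
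\label{subsec:setting}

We use coordinates $(x,y)$ on $\bC^2$. Let $\scA$ consist of real
lines $H_j=\{y=\ell_j(x)\}$, $1\leq j\leq n$, and vertical lines
$\{x=c\}$ for $c$ in a finite set $C\subset\bR\setminus\{0\}$.
Assume the following.
\begin{itemize}
\item[(A1)] The intersections of the $H_j$ over $x=0$ are $m$
double points.
\item[(A2)] All other intersections of the $H_j$ lie over $C$.
\end{itemize}
The projection $M(\scA)\to\bC\setminus C$ is a fiber bundle away
from $x=0$. It has the section $y=\ii R_0(1+|x|)$, with $R_0$
large, which provides all base points in the fibers. Put
$$
\Omega=\bC\setminus(C\cup\ii\,\bR_{\leq0}).
$$
The inclusion $\Omega\subset\bC\setminus C$ is a homotopy
equivalence. Fix $x_*>0$ smaller than all $|c|$, $c\in C$. The group
$B=\pi_1(\Omega,x_*)$ is free on meridians $v_c$, $c\in C$. The
group $F$ of the fiber over $x_*$ is free on meridians
$g_1,\dots,g_n$, whose tails we take in the upper half plane. The
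part of $M(\scA)$ over $\Omega$ has fundamental group
$$
\Gamma=F\rtimes B,
$$
where $B$ is embedded by the section.

\begin{lemma}
\label{lem:link}
For $\gamma\in B$ and $1\leq j\leq n$ there is $w\in F$ with
$\gamma g_j\gamma^{-1}=wg_jw^{-1}$ such that, for $k\neq j$, the
exponent sum of $g_k$ in $w$ is minus the winding number of
$\ell_j-\ell_k$ along $\gamma$.
\end{lemma}

\begin{proof}
Lift $\gamma$ to a loop which follows the tail of $g_j$, runs
closely along $H_j$, and returns by the same tail. This loop
commutes with $g_j$ and has the form $w^{-1}\gamma$ with $w\in F$.
The winding number of $y-\ell_k(x)$ along it is that of
$\ell_j-\ell_k$ along $\gamma$. Along the section the winding number
of $y-\ell_k(x)$ is zero.
\end{proof}

\subsection{The standard presentation}

Let $\beta_c\in\Aut(F)$ be conjugation by $v_c$. Let $Y$ be the
$2$-complex of the presentation of $\Gamma$ with generators
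$g_j,v_c$ and relations
\begin{equation}
\label{eq:action}
v_cg_jv_c^{-1}=\beta_c(g_j)\qquad(c\in C,\ 1\leq j\leq n).
\end{equation}
The two lines $a_i,b_i$ through the $i$-th double point over $x=0$
are adjacent in the fiber over $x_*$. Put $r_i=[g_{a_i},g_{b_i}]$.
Let $K$ be obtained from $Y$ by attaching $2$-cells
$e_1,\dots,e_m$ along $r_1,\dots,r_m$.

\begin{proposition}
$K$ is homotopy equivalent to $M(\scA)$, and its presentation is
minimal.
\end{proposition}

\begin{proof}
This is the construction of \cite{lib}. The base
$\bC\setminus C$ deformation retracts onto the union of the disk
$|x|\leq x_*$ and a wedge of circles in $\Omega$ attached at $x_*$.
The deformation lifts to $M(\scA)$. The part over the wedge is an
aspherical space with group $\Gamma$, and so is $Y$. The part over
the disk is obtained from the fiber, up to homotopy, by attaching
one $2$-cell along $r_i$ for each node.

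All relators have zero exponent sums. Hence the numbers of cells
of $K$ are the Betti numbers of $M(\scA)$.
\end{proof}

\subsection{Blocks}
\label{subsec:blocks}

Consider three directed forests on the vertex set
$\{1,\dots,10\}$:
$$
\begin{array}{ll}
\text{type I}: & 1\to2,\quad 3\to4,\quad 5\to6,\quad 7\to8,\quad 9\to10,\\
\text{type II}: & 2\to3,\quad 4\to5,\quad 6\to7,\quad 8\to9,\quad 1\to10,\\
\text{type III}: & 1\to3\to5\to7\to9,\quad 10\to8\to6\to4\to2.
\end{array}
$$

\begin{definition}
The {\em model block} of type $\tau$ consists of the lines
$a=\{y=0\}$ and $b=\{y=x\}$, together with one line
$$
k_{pq}=\left\{y=\frac{1-2^px}{2^q-2^p}\right\}
$$
for each edge $p\to q$ of the forest of type $\tau$.
\end{definition}

The line $k_{pq}$ meets $a$ over $x=2^{-p}$ and meets $b$ over
$x=2^{-q}$. The numbers $2^q-2^p$ are distinct, so $a\cap b$ is the
only intersection over $x=0$, and it is a double point. In type I
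the lines $k_{pq}$ are parallel. Thus all intersections in the
block of type I lie over $0,2^{-1},\dots,2^{-10}$.

Put $\xi=1/x$, and let $E$ be the open disk $\{x\mid\re\xi>1\}$.
In the fiber coordinate $s=y/x$, the lines $a$, $b$, $k_{pq}$ become
\begin{equation}
\label{eq:s}
s=0,\qquad s=1,\qquad s=\frac{\xi-2^p}{2^q-2^p}.
\end{equation}
Let $\sigma$ be the closed upper semicircle with diameter $[0,1]$.
The third point in (\ref{eq:s}) lies on $\sigma$ exactly when $\xi$
lies on
$$
\sigma_{pq}=2^p+(2^q-2^p)\sigma.
$$
This semicircle is in the upper half plane if $p<q$, and in the
lower half plane if $p>q$. For each type $\tau$, the union
$\Sigma_\tau\subset E$ of the arcs $\sigma_{pq}$ is therefore an
embedded copy of the forest.

Let $\Phi=\pi_1(E\setminus\{2^{-1},\dots,2^{-10}\},x_*)$, with
standard meridians $\mu_1,\dots,\mu_{10}$. Here $0<x_*<2^{-10}$,
and different choices of $x_*$ are identified along the real axis.
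For each component $J$ of the forest of type $\tau$, choose a loop
$\lambda_J$ in $E\setminus\Sigma_\tau$, based at $x_*$, which is
freely homotopic there to the positively oriented boundary of a
thin neighborhood of that component.

\begin{lemma}
\label{lem:five}
The normal closure in $\Phi$ of all the $\lambda_J$, of the three
types, contains $\mu_1^5$.
\end{lemma}

\begin{proof}
For $p=1,\dots,9$ the pair $\{p,p+1\}$ is a component of type I or
II, and its loop is conjugate to $\mu_p\mu_{p+1}$. So the quotient
of $\Phi$ is cyclic, with $\mu_{p+1}=\mu_p^{-1}$. The loop of the
component $\{1,3,5,7,9\}$ becomes $\mu_1^5$.
\end{proof}

\section{Exotic minimal complexes}
\label{sec:main}

\subsection{Main result}

\begin{theorem}
\label{thm:main}
Every real line arrangement $\scA_0$ is contained in a real line
arrangement $\scA$ with the following property. The group
$\pi_1(M(\scA))$ has infinitely many minimal positive homogeneous
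presentations whose $2$-complexes are pairwise not homotopy
equivalent, and are not homotopy equivalent to $M(\scA)$.
\end{theorem}

The proof is completed in \S\ref{sec:proof}.

\begin{remark}
All these complexes have the same Betti numbers as $M(\scA)$ with
coefficients in any local system of finite rank over a field.
Indeed, $H_0$ and $H_1$ depend only on the group, and the Euler
characteristics agree.
\end{remark}

\begin{remark}
One cannot always take $\scA=\scA_0$. Suppose that $M(\scA_0)$ is
aspherical with group $G$, and let $K'$ be the complex of a minimal
presentation. Schanuel's lemma gives
$\pi_2(K')\oplus\bZ[G]^k\simeq\bZ[G]^k$ for some $k$. Since
$\bZ[G]$ is stably finite \cite{kap}, we get $\pi_2(K')=0$, and
hence $K'\simeq M(\scA_0)$.
\end{remark}

\subsection{The arrangement}
\label{subsec:arr}

By Lemma \ref{lem:five} we can fix an identity
\begin{equation}
\label{eq:five}
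\mu_1^5=\prod_{i=2}^{m-1}
\gamma_i^{-1}\lambda_{J_i}^{\pm1}\gamma_i
\qquad\text{in }\Phi.
\end{equation}
Inserting cancelling factors if necessary, we assume that all three
types occur. Let $\tau(i)$ be the type of $J_i$, and put
$\tau(1)=\tau(m)=\mathrm{I}$.

Choose real coordinates in which $\scA_0$ has no vertical line and
no intersection over $x=0$. Take $\rho>1$ such that all
intersections of $\scA_0$ and of the model blocks lie over
$|x|<\rho$. Put $\scB_0=\scA_0$. For $1\leq i<m$, let $\scB_i$ be a
real translate, in the $y$-direction, of the model block of type
$\tau(i)$. We choose the translations so that, over the disk
$|x|\leq3\rho$, the values of $\re y$ on $\scB_i$ exceed those on
$\scB_0,\dots,\scB_{i-1}$. Take $R$ such that $|y|<R$ on all these
lines over this disk.

The last block $\scB_m$ is thin and steep. It is the image of the
model block of type I under
$$
(x,y)\longmapsto(x,\ \eps y+\kappa(x+2\rho)),
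$$
where $\kappa>0$ is large and $\eps>0$ is small. Put
$x_1=-2\rho+2R/\kappa$. Then over
$$
Z=\{x\mid |x|\leq3\rho,\ \re x\geq x_1\}
$$
the families $\scB_0,\dots,\scB_m$ lie, in this order, in disjoint
vertical strips of the $y$-plane. The region $Z$ contains $E$ and
$0$.

Let $C$ consist of the nonzero $x$-coordinates of all intersections
of $\scB_0\cup\dots\cup\scB_m$, and one further nonzero real number
$c_0$. We define
$$
\scA=\scB_0\cup\dots\cup\scB_m\cup\{\{x=c\}\mid c\in C\},
\qquad G=\pi_1(M(\scA)).
$$
Conditions (A1) and (A2) hold, and $a_i,b_i$ are the copies of
$a,b$ in $\scB_i$.

\section{New presentations for the fundamental group}
\label{sec:pres}

\subsection{Loops acting on the relators}

Write $F=F_0*F_1*\dots*F_m$, where $F_i$ is generated by the
meridians of $\scB_i$, and put $W=F_2*\dots*F_{m-1}$. Let
$B_0=\pi_1(E\setminus C,x_*)$. It is a subgroup of $B$ and it maps
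onto $\Phi$. After a small perturbation of the loops, we regard
$\mu_1$, $\gamma_i$ and $\lambda_J$ as elements of $B_0$. Each
$\lambda_J$ still avoids the forest of its type.

\begin{lemma}
\label{lem:loops}
The following hold in $\Gamma$.
\begin{itemize}
\item[(1)] $B_0$ normalizes each $F_i$, and the kernel of
$B_0\to\Phi$ commutes with $F_1$.
\item[(2)] If $J$ is a component of type $\tau(i)$, then
$\lambda_Jr_i\lambda_J^{-1}=fr_if^{-1}$ for some $f\in F_i$.
\item[(3)] There are generators $d_j$ of $W$ and elements
$\delta_j\in B$ such that
$$
\delta_jr_1\delta_j^{-1}=r_1,\qquad
\delta_jr_m\delta_j^{-1}=d_jr_md_j^{-1}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(1) Over $Z$ the families stay in disjoint vertical strips. Hence
transport along paths in $Z\cap\Omega$ preserves the free product
decomposition of the group of the fiber. On the $i$-th factor it is
the transport for $\scB_i$ alone. Inside $E$, the block $\scB_1$
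has intersections only over $2^{-1},\dots,2^{-10}$. So the action
on $F_1$ factors through $\Phi$.

(2) By the proof of (1) we may work with the model block, in the
coordinate (\ref{eq:s}). Over $x_*$ the punctures other than $0,1$
are real and lie outside $[0,1]$. Thus $r_i$ is freely homotopic to
a loop in an arbitrarily thin neighborhood of $\sigma$. As $x$ runs
along $\lambda_J$, no other puncture enters this neighborhood.
Hence the monodromy preserves the conjugacy class of $r_i$ in
$F_i$.

(3) Use the coordinate $\eta=\kappa(x+2\rho)$ on the small disk
$|\eta|\leq2R$. The point $x_1$ corresponds to $\eta=2R$. As
$\kappa\to\infty$, the punctures of $\scB_0,\dots,\scB_{m-1}$
converge uniformly on this disk to distinct real constants in
$(-R,R)$. The punctures of $\scB_m$ are within $O(\eps)$ of $\eta$,
and they do not collide with each other over the disk.

For $1\leq j\leq\operatorname{rank}W$, take a circle through
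$\eta=2R$, symmetric about the real axis, which avoids these
constants and encloses exactly the $j$ largest. For large $\kappa$
and small $\eps$, its braid moves the strands of $\scB_m$ as a
parallel cable once around the $j$ nearest strands. Up to
inversion, this braid is the full twist on both sets of strands
together, multiplied by the inverse full twists on the two sets
separately. These three twists commute, and they fix the factor of
$\scB_1$.

Let $d$ and $d'$ be the boundary loops of the $j$ strands and of the
cable, oriented so that the boundary loop of their union is $dd'$.
Orient the circle so that the big twist acts on its strands as
conjugation by $dd'$. The inverse twist on the cable then acts as
conjugation by $d'^{-1}$. So the braid acts on the factor of
$\scB_m$ as conjugation by $d$. As $j$ varies, the loops $d$
generate the factors of $\scB_2,\dots,\scB_{m-1}$. Transporting the
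circles and the loops $d$ to $x_*$ along one path in $Z\cap\Omega$
gives $\delta_j$ and $d_j$.
\end{proof}

\subsection{Twisting by a unit}

Put $\gamma_m=1$. For $N\geq0$ write
$u(t)^N=\sum_k n_kt^k$.

\begin{definition}
The presentation $\scP_N$ has generators $g_j,v_c$, the relations
(\ref{eq:action}), and the $m$ relations
\begin{equation}
\label{eq:new}
\prod_k\mu_1^k\,r_1^{n_k}\,\mu_1^{-k}=1,\qquad
r_i=\gamma_ir_1\gamma_i^{-1}\quad(2\leq i\leq m).
\end{equation}
The product is taken in increasing order of $k$, and $\mu_1$,
$\gamma_i$ are written as words in the $v_c$. We denote the
$2$-complex of $\scP_N$ by $K_N$.
\end{definition}

\begin{theorem}
\label{thm:pres}
For every $N\geq0$, $\scP_N$ is a minimal presentation of $G$.
Moreover $K_0\simeq M(\scA)$.
\end{theorem}

\begin{proof}
Let $G'$ be the quotient of $\Gamma$ defined by $\scP_N$, and let
$r\in G'$ be the image of $r_1$. The relations (\ref{eq:new}) hold
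in $G$. So it suffices to show that $r=1$, for then every $r_i$ is
trivial in $G'$.

We have $r_m=r$ in $G'$. By Lemma \ref{lem:loops} (3), $r$ commutes
with each $d_j$, and hence with the image $W'$ of $W$. Also
$r=\gamma_2^{-1}r_2\gamma_2$ belongs to $W'$ by Lemma
\ref{lem:loops} (1). Thus $r$ lies in the center of $W'$. This
center is an abelian group on which $B_0$ acts by conjugation, and
it contains every $r_i$.

For $2\leq i<m$, Lemma \ref{lem:loops} (2) now shows that
$\lambda_{J_i}$ fixes $r_i=\gamma_ir\gamma_i^{-1}$. So
$\gamma_i^{-1}\lambda_{J_i}\gamma_i$ fixes $r$. The kernel of
$B_0\to\Phi$ also fixes $r$, because $r_1\in F_1$. By
(\ref{eq:five}), $\mu_1^5$ fixes $r$.

Therefore $r$ generates a module over $\bZ[t]/(t^5-1)$, with $t$
acting as $\mu_1$. The first relation in (\ref{eq:new}) says that
$u(t)^N$ annihilates $r$. Since $u(t)$ is a unit in this ring by
(\ref{eq:unit}), we get $r=1$.

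The complexes $K_N$ and $K$ have the same numbers of cells, so
$\scP_N$ is minimal. For $N=0$ the first relation is $r_1=1$.
Sliding the other new cells over this one turns $K_0$ into $K$.
\end{proof}

\section{Positive homogeneous presentations}
\label{sec:pos}

The extra vertical line $x=c_0$ is used only in this section.

\begin{proposition}
\label{prop:pos}
Each $K_N$ is homotopy equivalent to the complex of a minimal
positive homogeneous presentation of $G$.
\end{proposition}

\begin{proof}
We change the basis of the free group of generators, and we replace
relators by conjugate ones modulo the other relators. These
operations preserve the homotopy type and the numbers of cells.

No two non-vertical lines meet over $c_0$, so $\beta_{c_0}$ is the
identity. Replace the generator $v_{c_0}$ by
$g_0=v_{c_0}(g_1\cdots g_n)^{-1}$, and put
$\Delta=g_0g_1\cdots g_n$. The relations (\ref{eq:action}) for
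$c_0$ become
\begin{equation}
\label{eq:central}
\Delta g_j=g_j\Delta\qquad(1\leq j\leq n),
\end{equation}
which are positive homogeneous. They imply that $\Delta$ commutes
with $g_0$ as well, and hence that
$$
\Delta g_j^{-1}=g_{j+1}\cdots g_ng_0\cdots g_{j-1}.
$$
Thus, for $w\in F$ of total exponent sum $e$ and for large $k$, the
word $\Delta^kw$ equals, modulo (\ref{eq:central}), a positive word
$(\Delta^kw)^+$ of length $k(n+1)+e$.

Using (\ref{eq:action}), rewrite each relation in (\ref{eq:new}) as
$w=1$ with $w\in[F,F]$, and replace it by
$(\Delta^kw)^+=\Delta^k$. Then replace (\ref{eq:action}), for
$c\neq c_0$, by
$$
\Delta^kv_cg_j=(\Delta^k\beta_c(g_j))^+\,v_c.
$$
All relations are now positive homogeneous.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

\subsection{An abelian cover}

Let $A=\bZ^{10}/\bZ(1,\dots,1)$ and $\Lambda=\bZ[A]$. For
$\gamma\in B$, let $w_p(\gamma)$ be its winding number around
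$2^{-p}$. Composing the projection $G\to B$ with
$(w_1,\dots,w_{10})$ gives a surjection
$$
\nu:G\longrightarrow A.
$$
We write $[g]\in\Lambda$ for the monomial $\nu(g)$, and put
$t=[\mu_1]$.

For a type $\tau$, let $L_\tau\subset A$ be generated by the
indicator vectors of the components of its forest. It is the kernel
of the homomorphism
\begin{equation}
\label{eq:diff}
A\longrightarrow\bZ^{\{\text{edges of type }\tau\}},\qquad
(w_p)\longmapsto(w_p-w_q)_{p\to q}.
\end{equation}
Put $\fp_\tau=\Ker(\Lambda\to\bZ[A/L_\tau])$. Then
$\Lambda/\fp_\tau$ is a Laurent polynomial ring, and $\fp_\tau$ is
a nonzero prime ideal generated by the elements $[\lambda_J]-1$
with $J$ of type $\tau$. None of the three partitions of
$\{1,\dots,10\}$ refines another. Hence none of the three ideals
contains another.

Define $\chi:\Lambda\to\bC$ by
$(w_p)\mapsto\zeta^{w_1-w_2+w_3-\dots-w_{10}}$. The alternating sum
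over any component is $0$ or $\pm5$. Therefore
\begin{equation}
\label{eq:chi}
\chi(t)=\zeta,\qquad \chi(\fp_\tau)=0\ \text{ for every }\tau.
\end{equation}

\begin{lemma}
\label{lem:aut}
The subgroup
$\Aut_0(G)=\{\varphi\in\Aut(G)\mid\nu\varphi=\nu\}$ has finite
index in $\Aut(G)$.
\end{lemma}

\begin{proof}
Let $\omega_H\in H^1(G,\bZ)$, $H\in\scA$, be the basis dual to the
meridians, and write $\omega_p$ for the class of $x=2^{-p}$. The
resonance variety consists of the classes $\omega\in H^1(G,\bC)$
with $\omega\cup\omega'=0$ for some $\omega'\notin\bC\omega$. It is
the same for $G$ and for $M(\scA)$, because
$H^2(G)\to H^2(M(\scA))$ is injective. Hence a subgroup of finite
index in $\Aut(G)$ preserves each of its irreducible components.

Among these components are the local ones \cite{fal-coh, lib-yuz}.
For a point $P$ on at least three lines, the local component is
$$
V_P=\Bigl\{\sum_{H\ni P}c_H\omega_H\Bigm|\sum_{H\ni P}c_H=0\Bigr\}.
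$$
The point at infinity of the vertical lines gives the component
$V_\infty$ spanned by their classes.

Take a line $k_{pq}$ in some block $\scB_i$, and put
$P=a_i\cap k_{pq}$ and $Q=b_i\cap k_{pq}$. These points lie on the
vertical lines $x=2^{-p}$ and $x=2^{-q}$, and $k_{pq}$ is the only
line through both. Thus
$$
(V_P+V_Q)\cap V_\infty=\bC(\omega_p-\omega_q).
$$
Our subgroup therefore fixes the integral class
$\omega_p-\omega_q$ up to sign. A further subgroup of finite index
fixes all these classes. They span
$\nu^*\operatorname{Hom}(A,\bZ)$, since the edges of types I and II
connect all ten vertices.
\end{proof}

\subsection{Spherical classes}

For a $2$-complex $X$ with group $G$, the module $H_2(X;\Lambda)$ is
the second homology of the cover defined by $\nu$. Let
$S(X)\subset H_2(X;\Lambda)$ be the Hurewicz image of $\pi_2(X)$.
Hopf's theorem gives a natural exact sequence
\begin{equation}
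\label{eq:hopf}
0\longrightarrow S(X)\longrightarrow H_2(X;\Lambda)
\longrightarrow H_2(\Ker\nu,\bZ)\longrightarrow0.
\end{equation}
Since $\nu(g_j)=0$ for all $j$, the cells $e_i$ are cycles over
$\Lambda$. Hence
$$
H_2(K;\Lambda)=H_2(Y;\Lambda)\oplus\Lambda^m,\qquad
\Lambda^m=\bigoplus_{i=1}^m\Lambda e_i.
$$

\begin{proposition}
\label{prop:sph}
$S(K)=\bigoplus_{i=1}^m\fp_{\tau(i)}e_i$.
\end{proposition}

\begin{proof}
First consider cellular chains with coefficients in $\bZ[B]$. The
cells $e_i$ have boundary zero. The cell of (\ref{eq:action}) has
boundary $v_c-1$ times the $1$-cell $g_j$. The elements $v_c-1$ are
linearly independent over $\bZ[B]$, since $B$ is free. So a
$2$-cycle over $\bZ[B]$ involves only the $e_i$. The map $\nu$
factors through $B$, and hence $S(K)\subset\Lambda^m$.

The group $\pi_2(K,Y)$ is generated by the $\Gamma$-translates of
the cells $e_i$. The image of $\pi_2(K)$ in it is the kernel of the
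boundary map to $\Gamma$. Consequently $S(K)$ consists of the sums
$\sum_l\eps_l[h_l]e_{i_l}$ associated with identities
\begin{equation}
\label{eq:identity}
\prod_l h_l\,r_{i_l}^{\eps_l}\,h_l^{-1}=1\quad\text{in }\Gamma,
\qquad h_l\in\Gamma,\ \eps_l=\pm1.
\end{equation}
By Lemma \ref{lem:loops} (2), for $J$ of type $\tau(i)$ some element
$f^{-1}\lambda_J$ with $f\in F$ commutes with $r_i$. Thus
$([\lambda_J]-1)e_i\in S(K)$. This proves
$\fp_{\tau(i)}e_i\subset S(K)$.

For the reverse inclusion, fix $i$ and take a variable $z_{pq}$ for
each edge of type $\tau(i)$. Define a representation
$\psi:F\to GL_3(\bZ[z_{pq}^{\pm1}])$ on the meridians of $\scB_i$ by
$$
g_{a_i}\mapsto I+E_{12},\qquad
g_{b_i}\mapsto I+E_{23},\qquad
g_{k_{pq}}\mapsto\operatorname{diag}(1,z_{pq},1),
$$
where $E_{jk}$ are the matrix units. Send all other generators of
$F$ to $I$. For $w\in F$, the matrix $\psi(w)$ is upper triangular
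with diagonal $(1,z^w,1)$. Here $z^w$ is the monomial which records
the exponent sums of the $g_{k_{pq}}$ in $w$. We have
$$
\psi(wg_{a_i}w^{-1})=I+(z^{w})^{-1}E_{12}+*E_{13},\quad
\psi(w'g_{b_i}w'^{-1})=I+z^{w'}E_{23}+*E_{13}.
$$
The commutator of these matrices is $I+z^{w'}(z^w)^{-1}E_{13}$,
which is central in $\psi(F)$.

Let $h=f\gamma\in\Gamma$, with $f\in F$ and $\gamma\in B$. The line
$k_{pq}$ meets $a_i$ over $2^{-p}$ and $b_i$ over $2^{-q}$. So
Lemma \ref{lem:link} gives
$$
\psi(hr_ih^{-1})=I+\prod_{p\to q}
z_{pq}^{\,w_p(\gamma)-w_q(\gamma)}\,E_{13}.
$$
For $j\neq i$, the element $hr_jh^{-1}$ is a commutator of
$F$-conjugates of $g_{a_j}$ and $g_{b_j}$, and its image is $I$.
Applying $\psi$ to (\ref{eq:identity}), we find that
$\sum_{l:\,i_l=i}\eps_l[h_l]$ is killed by the ring homomorphism
induced by (\ref{eq:diff}). Hence it lies in $\fp_{\tau(i)}$.
\end{proof}

Put $T=\bigoplus_{i=1}^m\Lambda/\fp_{\tau(i)}$, with standard
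generators $\bar e_i$. The identity of $Y$ extends to a map
$K_N\to K$, defined by reading the relators (\ref{eq:new}) as
products of conjugates of the $r_i^{\pm1}$. By Theorem
\ref{thm:pres} it induces an isomorphism of fundamental groups. We
again write $e_1,\dots,e_m$ for the cells of $K_N$ outside $Y$, so
that
$$
H_2(K_N;\Lambda)=H_2(Y;\Lambda)\oplus\Lambda^m.
$$
By (\ref{eq:hopf}) and Proposition \ref{prop:sph}, the map
$\theta_N:\Lambda^m\to T$ given by
\begin{equation}
\label{eq:theta}
\theta_N(e_1)=u(t)^N\bar e_1,\qquad
\theta_N(e_i)=\bar e_i-[\gamma_i]\bar e_1\quad(i\geq2)
\end{equation}
is surjective, and $S(K_N)=\Ker\theta_N$.

\subsection{Comparison of determinants}

\begin{proposition}
\label{prop:det}
If a based homotopy equivalence $K_N\to K_{N'}$ induces an element
of $\Aut_0(G)$, then $N=N'$.
\end{proposition}

\begin{proof}
The equivalence induces a $\Lambda$-linear isomorphism on
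$H_2(\,\cdot\,;\Lambda)$ which takes $S(K_N)$ onto $S(K_{N'})$. The
module $T$ is torsion. The module $H_2(Y;\Lambda)$ is torsion-free,
being a submodule of a free module. Thus the summand $\Lambda^m$
consists exactly of the classes which are carried into $S(K_N)$ by
some nonzero element of $\Lambda$, and likewise for $N'$. So the
isomorphism restricts to an automorphism $h$ of $\Lambda^m$. It
induces an automorphism $\alpha$ of $T$ with
\begin{equation}
\label{eq:square}
\theta_{N'}h=\alpha\theta_N.
\end{equation}

Write $T=\bigoplus_\tau(\Lambda/\fp_\tau)^{m_\tau}$. The primes
$\fp_\tau$ are pairwise incomparable, so there are no nonzero
homomorphisms between summands of different types. Hence $\alpha$
is a direct sum of three matrices
$\alpha_\tau\in GL_{m_\tau}(\Lambda/\fp_\tau)$. The determinants of
$h$ and of the $\alpha_\tau$ are units in Laurent polynomial rings
over $\bZ$. Their images under $\chi$ therefore have absolute value
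one.

Tensor (\ref{eq:square}) with $\bC$ along $\chi$. By
(\ref{eq:chi}), $T\otimes_\Lambda\bC$ has basis
$\bar e_1,\dots,\bar e_m$. By (\ref{eq:theta}), the determinant of
$\theta_N$ becomes $u(\zeta)^N$. We obtain
$|u(\zeta)|^{N'}=|u(\zeta)|^N$, and (\ref{eq:unit}) gives $N=N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\scA$ be the arrangement of \S\ref{subsec:arr}, and let $D$ be
the index of $\Aut_0(G)$, which is finite by Lemma \ref{lem:aut}.
Suppose that $D+1$ of the complexes $K_N$ have the same homotopy
type. Choose based equivalences from each of them to a fixed one.
Two of the induced automorphisms of $G$ lie in the same left coset
of $\Aut_0(G)$. Composing one of these two equivalences with a
homotopy inverse of the other contradicts Proposition
\ref{prop:det}.

So each homotopy type contains at most $D$ of the $K_N$. Hence the
$K_N$ represent infinitely many homotopy types other than that of
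$K_0\simeq M(\scA)$. By Theorem \ref{thm:pres} and Proposition
\ref{prop:pos}, each of them is realized by a minimal positive
homogeneous presentation of $G$.
\end{proof}

\end{document}
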